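# Nucleation without reversibility: a Kardar–Parisi–Zhang law for metastable lifetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the decay of the metastable phase of a non-reversible lattice dynamics on $\mathbb Z^2$, at a small distance $\varepsilon$ from the edge of its region of bistability. The critical droplet has size of order $1/\varepsilon$, as in the Ising model in a field $\varepsilon$. The nucleation barrier, however, is of order $\varepsilon^{-1/2}$ and not $\varepsilon^{-1}$. We prove three results.

1. A microscopic droplet survives with probability $\exp(-(\kappa+o(1))/\sqrt\varepsilon)$. The constant $\kappa$ is determined by large deviations of last passage percolation in a strip.
2. If seeds appear with density $p\le\varepsilon^{100}$, the relaxation time in infinite volume is $p^{-1/3}\exp((\kappa+o(1))/(3\sqrt\varepsilon))$.
3. For exponentially rare seeds on large tori, the hitting time of the stable state is asymptotically exponential, and its mean is identified up to a factor $1+o(1)$.

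The exponent $1/2$ was recently predicted for Toom-type dynamics on heuristic and numerical grounds. We establish it for a solvable model of this type, without using any invariant measure.

## 1 Introduction

The pathwise approach to metastability [CGOV] describes the decay of a metastable state as a long sequence of failed attempts followed by one success. Fernández, Manzo, Nardi and Scoppola [FMNS] showed that this picture does not need reversibility. If returns to a reference state are fast compared with the mean exit time, then the exit time is nearly exponential. They also pointed to two matters that this principle leaves open. Without reversibility there is no general rule for computing the mean exit time. In infinite volume, moreover, one has to control both the nucleation and the growth of droplets.

We solve both problems for one non-reversible lattice system. The answer differs from the reversible one already in its order of magnitude.

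### 1.1 Nucleation: known results

For reversible dynamics the lifetime is governed by the free energy of a critical droplet. In the planar Ising model at fixed subcritical temperature and small field $h$, this droplet has radius of order $1/h$ and free energy $\Gamma\asymp1/h$, in units of the temperature. Schonmann [S] showed, at low temperature, that the logarithm of the relaxation time in infinite volume is of order $1/h$. Schonmann and Shlosman [SS] showed that it is asymptotic to $\Gamma/3$. For fixed field and vanishing temperature, the relaxation exponents were found by Dehghanpour and Schonmann [DS] and by Cerf and Manzo [CM]. All these proofs estimate the nucleation rate through the Gibbs measure.

Out of equilibrium, a theory of nucleation is listed among the missing pieces in [M]. A common approach in the physics literature keeps the classical theory and introduces an effective surface tension; see for instance [HMG, CN].

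### 1.2 Toom-type dynamics

Non-reversible systems can have two stable phases on an open set of parameters [T, BG], because each phase erodes finite droplets of the other. Just outside this set, one phase is metastable. At distance $\varepsilon$ from the boundary, the slowest flat front of the invading phase moves at a speed of order $\varepsilon$. Thus $\varepsilon$ plays the role of $h$.

The closest work to ours is by Panchariya and Huse [PH]. For a triangular-lattice version of Toom's rule, they argue that the sides of a large droplet have Kardar–Parisi–Zhang (KPZ) fluctuations. They conjecture that the critical size is of order $1/\varepsilon$ and that the logarithm of the nucleation rate is of order $-\varepsilon^{-1/2}$, and they support this with simulations at $\varepsilon=0$. We know of no proof of such a law for any lattice dynamics. The same singularity is known for a different object, the branching random walk with an absorbing barrier [DSi, GHS].

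### 1.3 Goal of the paper

We prove this nucleation law, with a limiting constant, for a local attractive dynamics in which corners are eroded at random and growth comes in periodic pulses.

A droplet of this dynamics survives exactly when last passage percolation has arbitrarily long paths whose accumulated surplus exceeds a multiple of their distance from the diagonal. A droplet of size $w$ is therefore confined to a strip of half-width $w$. Confinement slows its front by an amount of order $1/w$, which gives the critical size $1/\varepsilon$. Each unit of growth at size $w$ costs of order $w^{-1/2}$ in logarithmic probability. The sum of these costs is the barrier.

Our results have three limitations. The model is chosen to be solvable, and Toom's own rule is not covered. The seed density must be polynomially small in $\varepsilon$. The noise creates only the stable phase.

Section 2 contains the definitions and results, Section 3 the key lemmas, and Section 4 the proofs of the metastability theorems. Section 5 determines the asymptotics of the barrier.

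## 2 Results

### 2.1 Model and notation

A configuration is a set $\eta\subset\mathbb Z^2$ of occupied sites. The parameters are a period $u=4-\varepsilon$ and a seed density $p$.

- **Erosion.** Each site $y$ has a Poisson clock of rate one. When it rings, $y$ is emptied, provided that $y+e_1$ and $y+e_2$ are both empty.
- **Pulses.** At each time $ku$, $k\ge1$, the set $\eta$ is replaced by $\eta+\{0,1\}^2$. Then every site is occupied independently with probability $p$. The sites selected in this last step are called *seeds*.

The process $(\eta_t)$ is right-continuous and attractive, and $(\eta_{ku})_{k\ge0}$ is a homogeneous Markov chain. The full configuration is absorbing. It also removes finite holes: a hole stays inside its bounding rectangle, and each pulse shrinks this rectangle.

For $p=0$ and $\eta_0=\{0\}$, let
$$q(\varepsilon)=\mathbb P(\eta_t\neq\emptyset\text{ for all }t).$$

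The letters $c,C$ denote absolute positive constants that may change from line to line.

### 2.2 The barrier

Let $(\omega_z)_{z\in\mathbb Z^2}$ be independent exponential variables of mean one. The *level* of $z$ is $\ell(z)=z_1+z_2$ and its *diagonal* is $i(z)=z_1-z_2$. Paths have steps $e_1$ or $e_2$. The *weight* of a path $\pi$ is $\sum_{z\in\pi}\omega_z$, and its *excess* is $\sum_{z\in\pi}(\omega_z-u/2)$.

For $w\ge1$ let $S_w=\{z:|i(z)|\le w\}$. Let $M^w_{a,n}$ be the largest excess of a path in $S_w$ with $n$ vertices that starts at level $a$. For $0\le\theta<1$ put
$$\lambda_w(\theta)=\lim_{n\to\infty}\frac1{2n}\log\mathbb E\,e^{\theta M^w_{0,2n}} .$$
By subadditivity, the limit exists and is also the infimum. The function $\lambda_w$ is convex, vanishes at $0$, diverges at $1$, and is nondecreasing in $w$. Writing $\lambda_w^0$ for the case $\varepsilon=0$, we have $\lambda_w(\theta)=\lambda^0_w(\theta)+\theta\varepsilon/2$.

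**Definition 2.1.** Let $\theta_w=\sup\{\theta\in[0,1):\lambda_w(\theta)\le0\}$. The *barrier* is
$$\Gamma(\varepsilon)=2\sum_{w\ge1}\theta_w .$$

Note that $\theta_w$ is nonincreasing in $w$.

**Theorem 2.2.** *For $0<\varepsilon\le1$ we have $\theta_w=0$ if $w+1>3/\varepsilon$, and*
$$\theta_w\le C/\sqrt w\quad\text{for all }w,\qquad \theta_w\ge c/\sqrt w\quad\text{for } C\le w\le c/\varepsilon. \tag{2.1}$$
*The limit $F(s)=\lim_{w\to\infty}w^{3/2}\lambda^0_w(s/\sqrt w)$ exists for all $s\ge0$. With $\phi(\rho)=\sup\{s\ge0:F(s)+\rho s/2\le0\}$,*
$$\lim_{\varepsilon\downarrow0}\sqrt\varepsilon\,\Gamma(\varepsilon)=\kappa:=2\int_0^3\frac{\phi(\rho)}{\sqrt\rho}\,d\rho\in(0,\infty). \tag{2.2}$$

### 2.3 Metastable lifetimes

**Theorem 2.3 (survival of a droplet).** *If $u\ge4$, then $q=0$. As $\varepsilon\downarrow0$,*
$$q(\varepsilon)=\exp\Big(-\frac{\kappa+o(1)}{\sqrt\varepsilon}\Big).$$

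**Theorem 2.4 (infinite volume).** *Let $\eta_0=\emptyset$, let $0<p=p(\varepsilon)\le\varepsilon^{100}$, and put*
$$t_\varepsilon=p^{-1/3}\exp\Big(\frac{\kappa}{3\sqrt\varepsilon}\Big).$$
*For every $\gamma>0$, as $\varepsilon\downarrow0$,*
$$\sup_{t\le t_\varepsilon e^{-\gamma/\sqrt\varepsilon}}\mathbb P(0\in\eta_t)\to0,\qquad \inf_{t\ge t_\varepsilon e^{\gamma/\sqrt\varepsilon}}\mathbb P(0\in\eta_t)\to1 .$$

**Theorem 2.5 (exponential law).** *Run the dynamics on the torus of side $L$ from $\eta_0=\emptyset$. Let $\tau_G$ be the first $k$ for which $\eta_{ku}$ is full. Suppose that, for some fixed $\gamma>0$,*
$$0<p\le e^{-\gamma/\sqrt\varepsilon},\qquad L\ge e^{\gamma/\sqrt\varepsilon},\qquad pL^3\le e^{(\kappa-\gamma)/\sqrt\varepsilon}.$$
*Then, as $\varepsilon\downarrow0$, the variable $pL^2q(\varepsilon)\,\tau_G$ converges in law to an exponential variable of mean one, and its mean converges to one.*

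**Remarks 2.6.**

(a) For $p=0$, a single site grows to any given square with positive probability. So Theorem 2.3 says that all finite droplets die almost surely exactly when $u\ge4$. This is the region of bistability in the sense of Section 1.2.

(b) If $p$ is a power of $\varepsilon$, the logarithm of the relaxation time is asymptotic to $\kappa/(3\sqrt\varepsilon)$. This is the analogue of the Schonmann–Shlosman formula, with $1/h$ replaced by $1/\sqrt\varepsilon$.

(c) Last passage percolation in $S_w$ encodes the totally asymmetric exclusion process (TASEP) with open boundaries. The current statistics of this process were computed by Lazarescu and Mallick [LM]. Their formulas should give a parametric expression for $F$. We do not use them, and we do not evaluate $\kappa$.

## 3 Key lemmas

We fix a small $\delta>0$ and take $\varepsilon$ small depending on $\delta$. The constants $c,C$ do not depend on $\delta$. We use Theorem 2.2 freely from Section 3.3 on. Its proof, in Section 5, relies only on Lemma 3.2.

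### 3.1 Droplets and paths

Let $\mathbb N=\{0,1,\dots\}$. A *Young diagram* is a finite down-closed subset $D$ of $\mathbb N^2$. Its *size* is $\max_{y\in D}(y_1+y_2)$. With $p=0$, a Young diagram $D_0$ evolves into Young diagrams $D_t$. We call this evolution, and any translate of it, a *free droplet*. The size increases by $2$ at a pulse and does not increase between pulses.

During the time interval $[ku,(k+1)u)$, give the site $y$ the *label* $z=(k,k)-y$. The labels present form an up-closed subset of $\{z\le(k,k)\}$. A pulse does not change the minimal labels, and each minimal label disappears at rate one. A label $z$ can appear only at time $\beta(z)=u\max(z_1,z_2,0)$. We may therefore take $\omega_z$ to be the time that $z$ spends as a minimal label.

Consider a path $z^0,z^1,\dots$ with $z^0=-y$ and $y\in D_0$. Its *surplus* at $z^j$ is
$$r_j=\frac u2(y_1+y_2)+\sum_{m<j}\Big(\omega_{z^m}-\frac u2\Big).$$
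We call the path *admissible* if
$$r_j>\frac u2\,|i(z^j)|\qquad\text{for all }j\ge1. \tag{3.1}$$

**Lemma 3.1.** *A label $z$ is present at some time if and only if an admissible path ends at $z$. In that case $z$ is present during $[\beta(z),T(z))$, where $T(z)$ is the largest weight of such a path.*

*Proof.* Put $T=0$ on labels that never appear, and let $T'(z)=\max(T(z-e_1),T(z-e_2))$. A label that is not present initially appears if and only if $T'(z)>\beta(z)$. Every label that is ever present satisfies $T(z)=\omega_z+T'(z)$. Since $\max(z_1,z_2)=(\ell(z)+|i(z)|)/2$, condition (3.1) is equivalent to $\sum_{m<j}\omega_{z^m}>\beta(z^j)$. The lemma follows by induction on the level. ∎

### 3.2 Paths in a strip

Let $G^w(z,z')$ be the largest excess of a path from $z$ to $z'$ in $S_w$. For even $n$, let $B^w_n$ be the largest excess of a path in $S_w$ from $0$ to $(n/2,n/2)$, with the last vertex omitted. Put
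$$d_w=\frac12\Big(\varepsilon-\frac3{w+1}\Big).$$

**Lemma 3.2.** *Let $0\le\varepsilon\le1$ and $0\le\theta<1$.*

*(i) If paths from $z$ to $z'$ in $S_w$ have $n$ vertices, then $\mathbb E e^{\theta G^w(z,z')}\le e^{1+(n+1)\lambda_w(\theta)}$. In particular, for $\theta\le\theta_w$,*
$$\mathbb E e^{\theta M^w_{a,n}}\le e\,(w+1)^2e^{n\lambda_w(\theta)}. \tag{3.2}$$

*(ii) For even $n$, both $\mathbb EB^w_n$ and $\mathbb EM^w_{0,n}$ are within $Cw^2$ of $nd_w$. Moreover $\lambda_w(\theta)\ge\theta d_w$.*

*Proof.* (i) We use a reflection, in the spirit of Hammersley and Welsh [HW]. For an integer $m$, the map $(z_1,z_2)\mapsto(m-z_2,m-z_1)$ preserves diagonals and reverses paths. Choose $m$ so that $z'$ is sent to $z'+(1,1)$.

Follow an optimal path from $z$ to $z'$, one extra vertex, an optimal path between the reflected endpoints, and one more extra vertex. This uses $2n+2$ levels and returns to the diagonal of $z$, so it can be repeated. The pieces are independent. Each extra vertex has exponential moment at least $e^{-1}$, by Jensen's inequality. Hence
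$$e^{-2}\big(\mathbb Ee^{\theta G^w(z,z')}\big)^2\le e^{(2n+2)\lambda_w(\theta)}.$$
Summing over the at most $(w+1)^2$ pairs of endpoints gives (3.2).

(ii) Along even $n$, the sequence $\mathbb EB_n^w$ is superadditive and $\mathbb EM^w_{0,n}$ is subadditive. Rerouting a path within $w$ levels of each end shows that they differ by at most $Cw^2$. It remains to identify their common growth rate.

Corner growth in $S_w$ is the TASEP on $2w$ sites with entry and exit rates one [Sch, Section 3]. The passage of one particle corresponds to two levels. On $N$ sites the stationary current is $(N+2)/(4N+2)$ [DEHP]. So the asymptotic weight per two levels is $(4w+1)/(w+1)=4-3/(w+1)$, and the excess per level is $d_w$. The last claim is Jensen's inequality. ∎

Set $w^-=\lfloor3(1-\delta)/\varepsilon\rfloor-1$ and $n_0=2\lceil\varepsilon^{-4}\rceil$.

**Lemma 3.3.** *For $w\le w^-$ and all real $x$,*
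$$\mathbb P(M^w_{a,n}\ge-12/\varepsilon)\le\varepsilon^{-3}e^{-n\varepsilon^{10}}, \tag{3.3}$$
$$\sum_{n\ge1}\max_a\mathbb P(M^w_{a,n}\ge x)\le\varepsilon^{-14}e^{-(1-\delta)\theta_wx}. \tag{3.4}$$

*Proof.* Here $d_w\le-\delta\varepsilon/2$, so $M=M^w_{0,n_0}$ has mean at most $-\delta\varepsilon^{-3}/2$. Also $|M|$ is bounded by a sum of $C\varepsilon^{-5}$ variables $|\omega_z-u/2|$. A second-order expansion gives
$$\mathbb Ee^{\varepsilon^8M}\le1-\delta\varepsilon^5/2+C\varepsilon^6.$$
Therefore $\lambda_w(\varepsilon^8)\le-\varepsilon^{10}$. By convexity, together with $\lambda_w(0)=\lambda_w(\theta_w)=0$, we get $\lambda_w((1-\delta)\theta_w)\le-\varepsilon^{11}$. Now apply Markov's inequality and (3.2) at these two values of $\theta$. ∎

### 3.3 Growth is unlikely

Let $w^*$ be the largest $w\le w^-$ with $\theta_w\ge\delta\sqrt\varepsilon$. By (2.1), $w^*\ge c/\varepsilon$ for small $\delta$. Put $b=\lfloor\delta/\varepsilon\rfloor$, $H=w^*-2b$, and
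$$\Phi(s)=2(1-3\delta)\sum_{j=1}^{\min(s,H)}\theta_{j+2b}.$$
The function $\Phi$ is nondecreasing and concave with $\Phi(0)=0$, so it is subadditive. Its increments are at most $2$. The upper bound in (2.1) and the definition of $w^*$ give
$$\Phi(H)\ge\Gamma-C\sqrt{\delta/\varepsilon},\qquad \sum_{w>H}\theta_w\le C\sqrt{\delta/\varepsilon}. \tag{3.5}$$

Let $s_k$ be the size of the free droplet $D_{ku}$, and let $\tau_s=\min\{k:s_k\ge s\}$. Empty droplets contribute nothing to the sums below.

**Lemma 3.4.** *Let $D_0$ have size $h$, and put $K=\varepsilon^{-34}$. Then:*

*(i) the expected number of $k\le\tau_H$ with $D_{ku}\ne\emptyset$ is at most $\varepsilon^{-16}$;*

*(ii) $\mathbb P(\tau_s<\infty)\le\varepsilon^{-16}e^{\Phi(h)-\Phi(s)}$ for $s\le H$;*

*(iii) $\sum_{k\ge0}\mathbb E\big[e^{\Phi(s_k)};\,k\le\tau_H\big]\le Ke^{\Phi(h)}$.*

*Proof.* We may assume $h<H$. Suppose that $s_k=s$ and $s_0,\dots,s_k\le w$. Then some label $z$ of level $2k-s$ has $T(z)>ku$. The labels on an optimal admissible path to $z$ have all appeared by time $ku$, so this path lies in $S_w$. It starts at a level $-h'$ with $0\le h'\le h$, and it has $2k-s+h'+1$ vertices. Its excess is thus at least $\frac u2(s-h-1)$. Consequently
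$$\sum_k\mathbb P\Big(s_k=s,\ \max_{j\le k}s_j\le w\Big)\le(h+1)\sum_n\max_a\mathbb P\Big(M^w_{a,n}\ge\tfrac u2(s-h-1)\Big). \tag{3.6}$$
Take $w=H+1$, sum over $s\le H+1$, and use (3.3). This proves (i).

For (ii), first let $h<s\le\min(h+b,H)$. Up to time $\tau_s$ all sizes are at most $s+1$. Also $\theta_{s+1}\ge\theta_{j+2b}$ for $h<j\le s$. So (3.6) and (3.4) give
$$\mathbb P(\tau_s<\infty)\le\varepsilon^{-16}\exp\Big(-2(1-2\delta)\sum_{j=h+1}^s\theta_{j+2b}\Big). \tag{3.7}$$
The prefactor leaves enough room for the same bound to hold when the initial size is $h+1$.

For general $s$, apply (3.7) and the strong Markov property at $\tau_{h+b},\tau_{h+2b},\dots$. For each complete step of length $b$, the sum in (3.7) is at least $b\delta\sqrt\varepsilon\gg\log(1/\varepsilon)$. The prefactor of that step is therefore absorbed when $1-2\delta$ is replaced by $1-3\delta$. Only the prefactor of the last step remains, which proves (ii).

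For (iii), split the sum according to the value $s$ of $\min(s_k,H)$. The values $s\le h$ contribute at most $\varepsilon^{-16}e^{\Phi(h)}$ in total, by (i). Each $s>h$ contributes at most $e^{\Phi(s)}\,\mathbb P(\tau_s<\infty)\,\varepsilon^{-16}$, and we apply (ii). ∎

We next control the cooperation of several seeds. We use a covering process and its merging history, as is done in bootstrap percolation [AL, H].

Allow seeds only in a finite set $\Lambda$, and start from $\emptyset$. A *droplet* is a set $a+D$, where $D$ is a Young diagram. We call $a$ its *base*. If $D$ has size $s$, its *hull* is the triangle $a+\{y\in\mathbb N^2:y_1+y_2\le s\}$. The *covering process* is the following family of droplets.

- Each seed creates a droplet of size $0$.
- Each droplet evolves as a free droplet, using the common clocks.
- Right after a pulse, as long as two hulls are at sup-distance at most $1$, two such droplets are replaced by the smallest triangle of the above form containing both hulls. The pair is chosen by a fixed rule.
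- The process stops as soon as a droplet of size at least $H$ exists.

Between pulses the droplets are at distance at least $2$ from each other, so their union follows the erosion rule. By attractiveness, this union contains $\eta_t$ until the process stops.

When droplets with bases $a,a'$ and sizes $s,s'$ merge, the new base is the coordinatewise minimum of $a$ and $a'$. The new size is at most $s+s'+2$. Indeed, closeness of the hulls gives $\sum_m(a_m-a'_m)^+\le s'+2$, and symmetrically.

**Lemma 3.5.** *Let $p\le\varepsilon^{100}$. Fix a site $a$ and a pulse $k$. Sum $e^{\Phi(\mathrm{size})}$ over the droplets with base $a$ that exist at some stage of pulse $k$, including a droplet that stops the process. The expectation of this sum is at most $2Kp$.*

*Proof.* The *history* of a droplet is a binary tree. Its leaves are seeds and its internal vertices are mergers. Each edge, including the one that ends at the present, is a free evolution from a specified triangle at a specified pulse. For each edge we record the duration, which may be zero, and the final size. Sizes before the end of an edge are below $H$.

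Consider a history with $m$ leaves. Its probability is at most $p^m$ times the product of the probabilities of its edges. To see this, note that the history can occur only if edges that coexist stay disjoint between pulses. Disjoint droplets use different clocks. So, up to the first failure of disjointness, the edges have the law of independent free droplets.

Let $Y_m$ be the sum of these bounds, each multiplied by $e^{\Phi(\text{final size})}$, over all histories with $m$ leaves that end at $(a,k)$. We allow seeds at all sites and all times, so $Y_m$ does not depend on $(a,k)$. Lemma 3.4(iii) sums over the last edge and gives $Y_1\le Kp$.

At a merger there are at most $(2H+1)^2$ relative positions of the two bases. Also $\Phi(s+s'+2)\le\Phi(s)+\Phi(s')+4$. Hence, with $N=e^4(2H+1)^2$,
$$Y_m\le KN\sum_{j=1}^{m-1}Y_jY_{m-j}\qquad(m\ge2). \tag{3.8}$$
Since $4K^2Np\le1$, induction on partial sums gives $\sum_mY_m\le2Kp$. ∎

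### 3.4 Growth is possible

An *ascent of height $x$* is a path whose excess is at least $x$ and whose initial segments all have nonnegative excess. Any path of excess at least $x>0$ contains one: delete an initial segment of minimal excess, possibly empty.

**Lemma 3.6.** *Let $\varepsilon^{-1/4}\le w\le w^-$ and $0<x\le1/\varepsilon$. There are $z,z'\in S_w$, at most $\varepsilon^{-12}$ levels apart, such that $S_w$ contains an ascent of height $x$ from $z$ to $z'$ with probability at least $\varepsilon^{28}e^{-\theta_wx}$.*

*Proof.* Take $\theta\in(\theta_w,1/2)$, which is possible by (2.1). For $a\in\{0,1\}$ let $\nu_a=\min\{n\ge1:M^w_{a,n}\ge x\}$, and put
$$\alpha=\max_a\mathbb E\big[e^{\theta M^w_{a,\nu_a}};\,\nu_a<\infty\big],\qquad f_n=\max_a\mathbb Ee^{\theta M^w_{a,n}},\qquad f_0=1.$$
Cutting paths after $\nu_a$ vertices gives $f_n\le e^{\theta x}+\alpha\max_{m<n}f_m$. If $\alpha<1$, then $(f_n)$ is bounded and $\lambda_w(\theta)\le0$, which is false. So $\alpha\ge1$.

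At step $\nu_a$, the value $x$ is crossed at one of at most $w+1$ vertices. By lack of memory, the overshoot at a given vertex is exponential with mean one. Hence
$$\alpha\le2(w+1)e^{\theta x}\max_a\mathbb P(\nu_a<\infty).$$
Letting $\theta\downarrow\theta_w$, we find $a$ with $\mathbb P(\nu_a<\infty)\ge e^{-\theta_wx}/(2w+2)$.

By (3.3), the event $\{\varepsilon^{-12}<\nu_a<\infty\}$ has probability less than half of this bound. On $\{\nu_a\le\varepsilon^{-12}\}$ there is an ascent of height $x$, with at most $9\varepsilon^{-26}$ possible pairs of endpoints. Choose the most likely pair. ∎

**Lemma 3.7.** *There is $A=A(\delta)$ with the following property. For every $z$ and every diagonal $i'$ there is a point $z'$ on that diagonal, at most $A|i'-i(z)|$ levels above $z$, such that with probability at least $1/2$ some path from $z$ to $z'$ satisfies both conditions below.*

- *It stays within distance $A$ of the diagonals between $i(z)$ and $i'$.*
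- *For each vertex $v$, the part preceding $v$ has excess at least $-\delta^2|i(v)-i(z)|-A$.*

*Proof.* By symmetry we may assume $i'\ge i(z)$. Choose a rational $\zeta\in(0,\delta^2/2)$. By Rost's theorem [R], the mean passage time across $m(1+\zeta,1-\zeta)$ is asymptotic to $m(2+2\sqrt{1-\zeta^2})$.

For a large fixed $m$, the optimal path across this vector, without its last vertex, therefore has mean excess at least $-3\zeta^2m$. It shifts the diagonal by $2\zeta m$. The mean loss per unit of shift is less than $\delta^2$.

Concatenate such blocks, and finish with fewer than $2\zeta m$ steps $e_1$. The strong law of large numbers gives the required bound at the ends of all blocks, with probability at least $1/2$, if $A$ is large. Inside a block the excess can fall by at most $4m$. ∎

We call such a path a *connector*. Put $N_0=\lceil\varepsilon^{-20}\rceil$ and $Q=\{0,\dots,N_0\}^2$.

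**Proposition 3.8.** *If $D_0$ has size $h\le3/\varepsilon$, there is a deterministic $k\le\varepsilon^{-25}$ with*
$$\mathbb P(D_{ku}\supset Q)\ge\exp\Big(-2\sum_{w>h}\theta_w-\frac{C\delta}{\sqrt\varepsilon}\Big).$$

*Proof.* We build an admissible path from pieces with deterministic endpoints. The pieces use disjoint sets of levels, so they are independent. They may be translated by multiples of $(1,1)$.

*Step 1.* Choose $y\in D_0$ with $y_1+y_2=h$. Require $\omega_{-y}\ge10\varepsilon^{-1/4}$, take one step, and follow a connector to the diagonal $0$. Along the connector the right side of (3.1) decreases at rate $u/2$ per unit of shift, while the surplus decreases at rate at most $\delta^2$. The first weight covers the additive constants, so (3.1) holds. At the end, the surplus is at least $(2+3\delta)w_0$, where
$$w_0=\lceil\max((1-3\delta)h,\varepsilon^{-1/4})\rceil.$$
This step has probability at least $\frac12\exp(-10\varepsilon^{-1/4})$.

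*Step 2.* Let $w_{j+1}=\lceil(1+\delta)w_j\rceil$, and let $J$ be the first index with $w_J\ge3(1+\delta)/\varepsilon$. Suppose that $j<J$ and that the path has reached a point of $S_{w_j}$ with surplus at least $(2+3\delta)w_j$. Put
$$w_j'=\min(w_j,w^-),\qquad x_j=(2+3\delta)(w_{j+1}-w_j)+3\delta^2w_j.$$
Follow a connector to the starting diagonal of the ascent that Lemma 3.6 provides for $(w'_j,x_j)$. Then follow this ascent, and take one more step inside $S_{w_j}$.

Throughout, the surplus is at least $(2+3\delta-2\delta^2)w_j-A>2(w_j+A)$. So (3.1) holds. The final surplus is at least $(2+3\delta)w_{j+1}$.

These $J\le C\delta^{-1}\log(1/\varepsilon)$ stages have probability at least $\varepsilon^{29J}\exp(-\sum_j\theta_{w_j'}x_j)$. For $j\ge1$ we have $x_j\le2(1+C\delta)(w_j-w_{j-1})$. By monotonicity of $\theta_w$, the terms with $j\ge1$ and $w_j\le w^-$ sum to at most $2(1+C\delta)\sum_{w>w_0}\theta_w$. By (2.1), the remaining terms and the sum $\sum_{w_0<w\le h}\theta_w$ are at most $C\delta/\sqrt\varepsilon$.

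*Step 3.* For $w=w_J$ we have $d_w\ge c\delta\varepsilon$. By Lemma 3.2(ii), $B^w_{n_0}$ has mean at least $c\delta\varepsilon^{-3}$. Its variance is at most $C\varepsilon^{-10}$. By Chebyshev's inequality, $N_0$ consecutive blocks of this kind have total excess at least $\varepsilon^{-22}$ with probability at least $1/2$.

Delete an initial segment of minimal excess, and choose the most likely first vertex. With probability at least $\varepsilon^{26}$ we obtain an ascent of height $\varepsilon^{-22}$ in $S_w$ that leads from a prescribed point to a prescribed point of the diagonal $0$. Attach it by a connector, as in Step 2.

The path now ends at a label $(k',k')$ with $T(k',k')>uk'+\varepsilon^{-22}$. This label is present at pulse $k=k'+N_0\le\varepsilon^{-25}$. At that pulse it belongs to the site $(N_0,N_0)$, so $D_{ku}\supset Q$. ∎

**Lemma 3.9.** *If $D_0=Q$, then with probability at least $1-\varepsilon$,*
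$$D_{ku}\supset\mathbb N^2\cap[0,\varepsilon^2k]^2\qquad\text{for all }k.$$
*On a torus of side $L>20/\varepsilon$, a configuration containing $Q$ becomes full within $\lceil L/\varepsilon^2\rceil$ pulses with probability at least $1-\varepsilon$.*

*Proof.* Take $w=\lceil6/\varepsilon\rceil$, so that $d_w\ge\varepsilon/4$. Starting from $-(N_0,N_0)$, concatenate the optimal paths of consecutive blocks distributed as $B^w_{n_0}$. Their excesses are independent, with mean at least $n_0\varepsilon/5$ and variance at most $C\varepsilon^{-10}$.

By the Hájek–Rényi inequality, outside an event of probability $C\varepsilon^{13}$, the first $m$ blocks have total excess at least $mn_0\varepsilon/10-N_0$ for every $m$. Since $r_0=uN_0$, it follows that $r_j\ge N_0+j\varepsilon/10$ for all $j$. So the path is admissible.

Given $k$, consider its vertex $z^j$ of level $2k-2\lceil\varepsilon^2k\rceil-w$. Then $j\ge k$, and
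$$T(z^j)>r_j+\tfrac u2\,\ell(z^j)>uk.$$
Both coordinates of $z^j$ are at most $k-\lceil\varepsilon^2k\rceil$. This gives the first claim.

Only weights in $S_w$ were used. So the claim also holds for the smaller diagram in which a removable site with $|y_1-y_2|>w$ is removed at once. The removable sites of this diagram lie on distinct diagonals of $S_w$, so they are distinct modulo $L$. Its law is therefore unchanged if the clocks are $L$-periodic. With periodic clocks it is contained in the lift of the process on the torus, which proves the second claim. ∎

## 4 Proofs on metastable lifetimes

### 4.1 Proof of Theorem 2.3

By Lemma 3.4(i), a surviving droplet almost surely reaches size $H$. Lemma 3.4(ii) and (3.5) give
$$q\le\varepsilon^{-16}\exp\big(-\Gamma+C\sqrt{\delta/\varepsilon}\big).$$
Proposition 3.8 with $h=0$ and Lemma 3.9 give
$$q\ge(1-\varepsilon)\exp\big(-\Gamma-C\delta/\sqrt\varepsilon\big).$$
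Since $\delta$ is arbitrary, (2.2) yields the asymptotics.

By Lemma 3.1, the droplet survives if and only if there are arbitrarily long admissible paths from $0$. For fixed weights this event decreases with $u$. As $q(\varepsilon)\to0$, we conclude that $q=0$ for $u\ge4$. ∎

### 4.2 Proof of Theorem 2.4

We may assume $\gamma<\kappa/3$. Choose $\delta$ small in terms of $\gamma$, and put $t_\pm=t_\varepsilon e^{\pm\gamma/\sqrt\varepsilon}$.

*Short times.* Suppress all seeds outside $\Lambda=[-Ct_-,Ct_-]^2$. A discrepancy moves by at most one lattice step, in sup-norm, at a pulse or a clock ring. The usual count of time-ordered chains of rings shows that, for large $C$, the origin is unaffected up to time $t_-$ with probability tending to one.

All bases in the covering process lie in $\Lambda$. By Lemma 3.5, this process stops by time $t_-$ with probability at most $Ct_-^3Kp\,e^{-\Phi(H)}$. This tends to zero by (3.5) and (2.2).

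If it has not stopped, then $0\in\eta_t$ requires a droplet with base within distance $H$ of the origin at the last pulse. By Lemma 3.5 again, this has probability at most $CH^2Kp\to0$.

*Long times.* Let $t\ge t_+$ and $k=\lfloor t/u\rfloor$. Let $k_0$ be the integer given by Proposition 3.8 for $D_0=\{0\}$. Consider the pairs $(a,j)$ with $a\in[-\varepsilon^2k/4,0]^2$ and $1\le j\le k/2-k_0$ whose three coordinates are all multiples of $k_0+1$. There are at least $\varepsilon^{80}k^3$ of them.

Call such a pair successful if $a$ is a seed at pulse $j$ and its free droplet contains $a+Q$ at pulse $j+k_0$. During this time the droplet stays in $a+[0,k_0]^2$, so successes are independent. Each has probability at least $p\exp(-\Gamma-C\delta/\sqrt\varepsilon)$. The expected number of successes therefore diverges, uniformly in $t\ge t_+$.

Apply Lemma 3.9 at the completion time of the first success. With probability at least $1-\varepsilon$, the resulting free droplet contains $a+[0,\varepsilon^2k/2]^2$ at pulse $k+1$. It then contains the origin throughout $[ku,(k+1)u)$. By attractiveness, so does $\eta_t$. ∎

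### 4.3 Proof of Theorem 2.5

Put $\bar T=1/(pL^2q)$. The assumptions and Theorem 2.3 give $L/\varepsilon^2=o(\bar T)$. Let
$$R=\lceil\exp(C_1\sqrt{\delta/\varepsilon})\rceil,$$
with $C_1$ a large absolute constant. Choose $\delta$ so small that $R^{10}\le e^{\gamma/\sqrt\varepsilon}$. Then $p\le R^{-10}$ and $L\ge R^{10}$. By (3.5) and Theorem 2.3, we also have $e^{-\Phi(H)}/q\le R$.

*Free droplets are decided within $R$ pulses.* Start from any Young diagram. By Lemma 3.4(i), with probability at least $1/2$ it dies or reaches size $H$ within $2\varepsilon^{-16}$ pulses. In the second case it contains a diagram of size exactly $H$. By Proposition 3.8 and (3.5), it then comes to contain $Q$ within $\varepsilon^{-25}$ further pulses with probability at least $\exp(-C\sqrt{\delta/\varepsilon})$. Repeating this trial gives
$$\mathbb P(D_{Ru}\ne\emptyset,\ D_{ku}\not\supset Q\text{ for all }k\le R)\le e^{-1/\varepsilon}. \tag{4.1}$$

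Call a seed at $a$ *good* if its free droplet contains $a+Q$ at one of its first $R$ pulses. Let $q'$ be the probability that a given seed is good. Lemma 3.9 and (4.1) give $(1-\varepsilon)q'\le q\le q'+e^{-1/\varepsilon}$, so $q'\sim q$.

*Good seeds are Poissonian.* The event that $(a,k)$ is a good seed has probability $pq'$. It is independent of the family of such events outside a space-time neighbourhood of $CR^3$ points. Two distinct events occur together with probability at most $p^2q'$.

By the Chen–Stein bound [AGG, Theorem 1], the number of good seeds up to pulse $t\bar T$ is within total variation distance $CtR^3p\to0$ of a Poisson variable, whose mean tends to $t$. So if $\tau'$ is the pulse of the first good seed, then $\tau'/\bar T$ converges in law to an exponential variable of mean one.

*Upper bound on $\tau_G$.* Consider the first pulse at which a free droplet of age at most $R$ contains its copy of $Q$. This is a stopping time, and it is at most $\tau'+R$. By Lemma 3.9, $\tau_G\le\tau'+o(\bar T)$ with probability tending to one.

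*Lower bound on $\tau_G$.* We change the stopping rule of the covering process. A droplet that descends from a single seed now stops the process only if it is alive at age $R$. All other droplets stop it at size $H$, as before. Until the process stops, sizes are at most $2R\ll L$, so histories lift to $\mathbb Z^2$.

Lemma 3.4 gives $\mathbb Ee^{\Phi(s_k)}\le2K$ for every $k$ when $D_0=\{0\}$. So the proof of Lemma 3.5 applies with $Y_1\le4KRp$, and with $N=CR^2$ in (3.8). It yields
$$\sum_{m\ge1}Y_m\le8KRp,\qquad\sum_{m\ge2}Y_m\le KN(8KRp)^2\le R^5p^2.$$
The probability that a droplet with several seeds stops the process by pulse $t\bar T$ is therefore at most
$$t\bar TL^2R^5p^2e^{-\Phi(H)}\le tR^6p\to0.$$
By (4.1), the probability that a seed which is not good stops it by then is at most $te^{-1/\varepsilon}/q\to0$.

Before the process stops, the configuration is covered by non-adjacent droplets of diameter at most $2R$, so it is not full. Hence $\tau_G\ge\min(\tau',t\bar T)$ with probability tending to one, for every fixed $t$. This proves convergence in law.

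Finally, attractiveness gives $\mathbb P(\tau_G>m+n)\le\mathbb P(\tau_G>m)\,\mathbb P(\tau_G>n)$. So $\tau_G/\bar T$ is uniformly integrable, and the means converge. ∎

## 5 Proof of the asymptotics of the barrier

### 5.1 Inputs from last passage percolation

Let $W(z,z')$ be the maximum of $\sum(\omega_v-2)$ over all paths from $z$ to $z'$, with the last vertex omitted. A maximizing path is called a *geodesic*. We use three known results.

**(K1) Moderate deviations** ([LR, Theorem 2], in the form stated in [BGZ, Theorem 4.1]). If $1/2\le m/n\le2$, then for all $x>0$,
$$\mathbb P\Big(\big|W(0,(m,n))+(\sqrt m-\sqrt n)^2\big|\ge xn^{1/3}\Big)\le Ce^{-c\min(x^{3/2},\,xn^{1/3})}.$$

**(K2) Transversal fluctuations** [BGZ, Proposition C.9]. For large $n$ and $x$, the geodesic from $0$ to $(n,n)$ leaves $\{|i|\le xn^{2/3}\}$ with probability at most $Ce^{-cx^3}$.

**(K3) Scaling limit** [DV, Section 1.4]. Rescale levels by $n$, diagonals by $n^{2/3}$, and the values of $W$ by $n^{1/3}$. Then $W$ converges in law to the directed landscape, up to fixed scale factors. The convergence is uniform on compact sets of pairs of points with distinct times. In particular $n^{-1/3}W(0,(n,n))$ converges in law to a positive multiple $\chi$ of a GUE Tracy–Widom variable [J]. The variable $\chi$ is unbounded above and has negative mean; see [BGHH] for a proof of the latter.

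Let $w$ be large and $m=\lceil w^{3/2}\rceil$. Let $X^\circ_n$ be the maximum of $W(v,v')$ over $v,v'\in S_w$ at levels $0$ and $2n$. Then
$$M^w_{0,2n}\le X^\circ_n+\varepsilon n,\qquad \mathbb Ee^{\theta X^\circ_n}\le e^{C\theta\sqrt w}\,\mathbb Ee^{\theta W(0,(n+2m,\,n+2m))}. \tag{5.1}$$
For the second inequality, condition on the weights at levels $0,\dots,2n-1$. Join the optimal $v$ to $(-m,-m)$ and the optimal $v'$ to $(n+m,n+m)$ by geodesics. By (K1), each has conditional mean at least $-C\sqrt w$. Jensen's inequality then gives (5.1).

### 5.2 Proof of (2.1)

If $w+1>3/\varepsilon$, then $d_w>0$, so $\theta_w=0$ by Lemma 3.2(ii).

*Upper bound.* By (K2) and (K3), there are constants $x$ and $c$ with the following property. For $w$ large and $n=\lfloor(w/x)^{3/2}\rfloor$, with probability at least $c$, the geodesic from $0$ to $(n,n)$ lies in $S_w$ and $W(0,(n,n))\ge n^{1/3}$. Lemma 3.2(i) at $\theta=\theta_w$ gives $c\,e^{\theta_w(n^{1/3}-2)}\le e$. Thus $\theta_w\le C/\sqrt w$. For bounded $w$ this is trivial.

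*Lower bound.* Choose $s>0$ with $\mathbb Ee^{s\chi}<1$. By (K1) and (K3), there is $c_0>0$ such that
$$\mathbb E\exp\big(sN^{-1/3}W(0,(N,N))\big)\le e^{-2c_0}$$
for all large $N$. Apply (5.1) with $n=Bm$ and $\theta=s(n+2m)^{-1/3}$. Fix the integer $B$ so large that $C\theta\sqrt w\le c_0$. If $\varepsilon w$ is below a small constant, then also $\theta\varepsilon n\le c_0$. Hence $\mathbb Ee^{\theta M^w_{0,2n}}\le1$, and $\theta_w\ge\theta\ge c/\sqrt w$.

### 5.3 Existence of $F$

In this subsection $\varepsilon=0$. Put $F_w(s)=w^{3/2}\lambda^0_w(s/\sqrt w)$. These functions are convex and vanish at $0$. Lemma 3.2(ii) gives $F_w(s)\ge-3s/2$. By (5.1) and (K1), $F_w(s)$ is bounded above for each $s$, uniformly in large $w$. So the $F_w$ are uniformly Lipschitz on each bounded interval, for large $w$.

Fix $s,\delta>0$ and positive integers $B,j$. Let $m_j=\lfloor w^{3/2}/j\rfloor$, and define
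$$X=\max\sum_{r=1}^{Bj}W(v_{r-1},v_r),$$
where each $v_r$ ranges over the points of $S_w$ at level $2rm_j$.

By (K3), $X/\sqrt w$ converges in law. Also $X\le X^\circ_{Bjm_j}$. By (5.1) and (K1), every positive exponential moment of $X/\sqrt w$ is therefore bounded for large $w$, uniformly in $j$. In particular
$$Z=\lim_{w\to\infty}\mathbb Ee^{sX/\sqrt w}$$
exists. Since $M^w_{0,2Bjm_j}\le X$,
$$2B\limsup_wF_w(s)\le\log Z. \tag{5.2}$$
This also shows that $Z\ge e^{-3Bs}$ for all $j$.

For a matching lower bound, let $w'$ be large and take $w=\lfloor w'/(1+\delta)\rfloor$. In each of the $Bj$ slabs between consecutive levels $2rm_j$, consider two geodesics across the slab. One has both endpoints on the even diagonal nearest to $(1+\delta/2)w$, and the other has both endpoints on the opposite diagonal. Let $\mathcal G$ be the event that all these geodesics stay within $\delta w/3$ of their diagonals.

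By planarity, on $\mathcal G$ every geodesic that crosses a slab between two points of $S_w$ stays in $S_{w'}$. By (K2),
$$\mathbb P(\mathcal G^c)\le CBj\,e^{-c\delta^3j^2}. \tag{5.3}$$
For large $j$, the Cauchy–Schwarz inequality gives $\liminf_w\mathbb E[e^{sX/\sqrt w};\mathcal G]\ge Z/2$.

Next we fix the endpoints. Use (5.3) with $B=1$ and a number $j'=j'(\delta)$ of slabs. Join any $v\in S_w$ at level $0$ to the point of the diagonal $0$ at level $-2j'm_{j'}$, by $j'$ geodesics through nearly equally spaced points of $S_w$. By (5.3) and (K1), with probability at least $1/2$ this path lies in $S_{w'}$ and has excess at least $-C_\delta\sqrt w$.

Attach such paths to both ends of the path that attains $X$, after conditioning on the weights in between. We obtain a path in $S_{w'}$ with deterministic endpoints and $(2B+4+o(1))w^{3/2}$ vertices. Lemma 3.2(i) now gives
$$(2B+4)\liminf_{w'\to\infty}w^{3/2}\lambda^0_{w'}(s/\sqrt w)\ge\log Z-C_{\delta,s}, \tag{5.4}$$
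where $C_{\delta,s}$ does not depend on $B$ or $j$.

Combine (5.2) and (5.4), and let $B\to\infty$. This gives
$$(1+\delta)^{-3/2}\liminf_{w'}F_{w'}\big(s\sqrt{1+\delta}\big)\ge\limsup_wF_w(s).$$
Letting $\delta\downarrow0$ and using the Lipschitz bound proves that $F=\lim F_w$ exists.

### 5.4 Proof of (2.2)

By definition,
$$\sqrt w\,\theta_w=\sup\{s\ge0:F_w(s)+\varepsilon ws/2\le0\}.$$
Let $w=\lceil\rho/\varepsilon\rceil$ and $0<\rho''<\rho<\rho'$. By convexity, every limit point of $\sqrt w\,\theta_w$ as $\varepsilon\downarrow0$ lies between $\phi(\rho')$ and $\phi(\rho'')$. The function $\phi$ is monotone, so $\sqrt w\,\theta_w\to\phi(\rho)$ for almost every $\rho$. Finally,
$$\sqrt\varepsilon\,\Gamma(\varepsilon)=2\int_0^3\varepsilon^{-1/2}\,\theta_{\lceil\rho/\varepsilon\rceil}\,d\rho.$$
By (2.1), the integrand is at most $C/\sqrt\rho$, and its limit is at least $c/\sqrt\rho$ for small $\rho$. Dominated convergence gives (2.2), with $0<\kappa<\infty$. This completes the proof of Theorem 2.2. ∎
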